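\documentclass[12pt, reqno]{amsproc}
\usepackage{amssymb}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{problem}[theorem]{\sc Problem}
\newcommand{\al}{\alpha}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\F}{\mathbb F}

\begin{document}
\title[Mutually Engel periodic elements]{Infinite groups generated by mutually Engel periodic elements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Engel words, fixed-point-free action, group presentations}
\subjclass[2020]{20F05, 20F45, 20F06, 20D45}

\begin{abstract}
Let $G(a,b)$ be the group with generators $x,y$ and relations $x=[x,{}_a\,y]$, $y=[y,{}_b\,x]$. Brandl asked whether $G(a,b)$ is finite. We show that it is infinite and torsion-free for all $a,b\geq4$. Moreover, if $p$ is a prime and $a,b$ are multiples of a suitable number $n(p)$, then $G(a,b)$ has a subgroup of index at most $120$ whose pro-$p$ completion is infinite.
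\end{abstract}

\maketitle

\section{Introduction}
In 1990 Brandl posed the following question in the Kourovka Notebook \cite[Problem 11.18]{K}.

\begin{problem}\label{brandl}
Let $G(a,b)=\langle x,y\mid x=[x,{}_a\,y],\ y=[y,{}_b\,x]\rangle$. Is $G(a,b)$ finite?
\end{problem}

Our conventions are $g^h=h^{-1}gh$, $[g,h]=g^{-1}g^h$, $[g,{}_0\,h]=g$ and $[g,{}_{i+1}\,h]=[[g,{}_i\,h],h]$. It is recorded in \cite{K} that $G(1,b)$ and $G(2,2)$ are trivial.

The question arose from the search for criteria for solubility. The group $G(a,b)$ is perfect, so a soluble group contains no nontrivial pair satisfying its relations. Brandl pointed out that if every minimal simple group were a quotient of some $G(a,b)$, one would obtain an attractive sequence of two-variable words characterizing finite soluble groups (compare \cite{BrW}). Other such sequences were later found in \cite{BGGKPP,BWW}. Pairs of generators of $\SL_2(q)$ satisfying Brandl's relations were studied by Heineken \cite{H}, who called them mutually Engel periodic, and by S{\l}anina and Tomaszewski \cite{ST}. We know of no earlier proof that any of the groups $G(a,b)$ is infinite.

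Our first result answers Problem \ref{brandl} in the negative.

\begin{theorem}\label{prop}
For every prime $p$ there is a positive integer $n$ with the following property. If $a$ and $b$ are multiples of $n$, then $G(a,b)$ has a normal subgroup of index at most $120$ whose pro-$p$ completion is infinite. For $p=2$ one can take $n=15$.
\end{theorem}

The obstacle to building large finite quotients is that a pair satisfying the relations need not lift through an extension. We get round it with two elementary observations that also appear in the work of Acciarri, Guralnick and Shumyatsky \cite{AGS} on criteria for solubility and nilpotency. They examine commutators with an automorphism $\al$ inside invariant $p$-subgroups, chosen where possible so that $\al$ has no nontrivial fixed points and every element is a commutator. They also use the fact that $[g,\al]\al^{-1}$ is conjugate to $\al^{-1}$ to compare fixed points on an abelian normal subgroup. Together these observations show that, in a suitable extension, \emph{every} lift of a mutually Engel periodic pair is again such a pair. This provides enough quotients to apply the Golod--Shafarevich theorem to a subgroup of finite index, as Newman did for a Fibonacci group \cite{N}.

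The same conjugacy relation breaks the two long relators of $G(a,b)$ into short ones. This leads to a result that needs no divisibility assumption.

\begin{theorem}\label{infinite}
If $a\geq4$ and $b\geq4$, then $G(a,b)$ is infinite and torsion-free.
\end{theorem}

The proof combines the weight test \cite{Ger,BP} with a redistribution of curvature, a technique used for relative presentations by Edjvet \cite{E}. It does not depend on Theorem \ref{prop}, and it produces no finite quotients.

Some lower bound on $a$ and $b$ is necessary, since $G(2,2)=1$. We do not decide the remaining cases with $\min\{a,b\}\in\{2,3\}$, nor whether every minimal simple group is a quotient of some $G(a,b)$.

\section{Finite quotients of $G(a,b)$}
In this section $Q$ is a finite group and $V$ is a finite right $Q$-module. The semidirect product $Q\ltimes V$ consists of pairs $(g,v)$, multiplied by the rule $(g,v)(h,w)=(gh,vh+w)$. We first collect some elementary facts. Parts (i) and (ii) are the observations used in \cite{AGS}.

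\begin{lemma}\label{facts}
Let $g,y\in Q$ and suppose that $C_V(y)=0$. Then:
\begin{itemize}
\item[(i)] $[g,y]y^{-1}=(y^{-1})^g$;
\item[(ii)] every element $(y,w)$ is conjugate to $(y,0)$ by an element of $V$;
\item[(iii)] the element $y-[g,y]$ of the group ring acts invertibly on $V$;
\item[(iv)] $[(g,v),(y,0)]=\big([g,y],\,v(y-[g,y])\big)$ for all $v\in V$.
\end{itemize}
\end{lemma}

\begin{proof}
Parts (i) and (iv) are direct calculations. The conjugate of $(y,0)$ by $(1,u)$ is $(y,u(1-y))$, and $1-y$ is bijective on $V$. This gives (ii). By (i) we have $y-[g,y]=(1-(y^{-1})^g)y$. As $(y^{-1})^g$ has no nonzero fixed points, (iii) follows.
\end{proof}

\begin{lemma}\label{lift}
Let $x,y\in Q$ satisfy $x=[x,{}_c\,y]$ with $c\geq 1$, and suppose that $C_V(y)=0$. Put $x_i=[x,{}_i\,y]$. Then
$$M=(y-x_1)(y-x_2)\cdots(y-x_c)$$
acts invertibly on $V$. If $M^k$ acts as the identity and $kc$ divides $a$, then $\xi=[\xi,{}_a\,\eta]$ for all $\xi=(x,v)$ and $\eta=(y,w)$ in $Q\ltimes V$.
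\end{lemma}

\begin{proof}
Invertibility follows from Lemma \ref{facts}(iii). By Lemma \ref{facts}(ii) we may conjugate the pair by an element of $V$ and assume that $w=0$. Then Lemma \ref{facts}(iv) gives $[\xi,{}_c\,\eta]=(x,vM)$. Hence $[\xi,{}_a\,\eta]=(x,vM^{a/c})=\xi$.
\end{proof}

We need the Golod--Shafarevich theorem in the following form (see \cite[Interlude D]{DDMS}).

\begin{theorem}\label{GS}
Let $P$ be a pro-$p$ group with minimal number of generators $d\geq1$. If $P$ has a pro-$p$ presentation with $d$ generators and fewer than $d^2/4$ relators, then $P$ is infinite.
\end{theorem}

As usual, $Z^1(Q,V)$ denotes the group of $1$-cocycles. Dimensions are taken over $\F_p$.

\begin{lemma}\label{count}
Let $Q=\langle x,y\rangle$ have order $m$, and let $V$ be a submodule of the regular module $\F_pQ$. Suppose that every pair $(x,v),(y,w)$ in $Q\ltimes V$ satisfies the relations of $G(a,b)$. Put
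$$\delta=2\dim V-\dim Z^1(Q,V).$$
If $\delta\geq2$ and $\delta^2>4(\delta+m-1)$, then the kernel $K$ of the natural map $G(a,b)\to Q$ has infinite pro-$p$ completion.
\end{lemma}

\begin{proof}
Write $G=G(a,b)$, $L=K/K'K^p$ and $d=\dim L$. Cocycles $G\to V$ correspond to homomorphisms $G\to Q\ltimes V$ that lift the map $G\to Q$. So the hypothesis says that $\dim Z^1(G,V)=2\dim V$. Restriction to $K$ maps $Z^1(G,V)$ into $\Hom_Q(L,V)$ with kernel $Z^1(Q,V)$. Therefore
$$\delta\leq\dim\Hom_Q(L,V)\leq\dim\Hom_Q(L,\F_pQ)=d.$$

By the Reidemeister--Schreier method, $K$ has a presentation with $m+1$ generators and $2m$ relators. In its pro-$p$ completion, $m+1-d$ of the generators can be eliminated, each together with one relator. This leaves $d$ generators and at most $d+m-1$ relators. Since $d\geq\delta\geq2$, we have $d^2>4(d+m-1)$, and Theorem \ref{GS} applies.
\end{proof}

It remains to choose $Q$ and $V$. The finite pairs below are of the kind studied in \cite{H}.

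\begin{proof}[Proof of Theorem \ref{prop}]
We use generators $x,y$ of $Q$ that are interchanged by an inner automorphism and satisfy
\begin{equation}\label{period}
[x,y]=x^{y^2},\qquad y^{10}=1.
\end{equation}
Then $[x,{}_i\,y]=x^{y^{2i}}$ for all $i$, so $x=[x,{}_5\,y]$. In the notation of Lemma \ref{lift}, with $c=5$, we have $y-x_i=y^{-2i}(y-x)y^{2i}$. Hence
$$M=\mu^5,\quad\text{where }\ \mu=y^{-1}-y^{-2}x.$$
Suppose that $C_V(y)=0$ and that $\mu^{5k}$ acts trivially on $V$. By Lemma \ref{lift} and the symmetry between $x$ and $y$, every pair $(x,v),(y,w)$ satisfies the relations of $G(a,b)$ whenever $5k$ divides $a$ and $b$. So we only have to verify the inequality in Lemma \ref{count}.

First let $p$ be odd. Take $Q=\SL_2(5)$ and
$$x=-\begin{pmatrix}1&0\\-1&1\end{pmatrix},\qquad y=-\begin{pmatrix}1&1\\0&1\end{pmatrix}.$$
These matrices generate $Q$ and are interchanged by $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. Both $[x,y]$ and $x^{y^2}$ equal $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$, and $y^5$ is the central involution $z$. Thus \eqref{period} holds.

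Let $V=\{v\in\F_pQ\mid vz=-v\}$, which has dimension $60$. Then $C_V(y)\leq C_V(z)=0$. By Lemma \ref{lift}, the operator $M$ has some finite order $k$ on $V$, and we put $n=5k$. If $f\in Z^1(Q,V)$, then $f(gz)=f(zg)$ gives $2f(g)=f(z)(1-g)$ for all $g\in Q$. So $f$ is a coboundary, and $\dim Z^1(Q,V)\leq60$. Hence $\delta\geq60$, and Lemma \ref{count} applies with $m=120$.

Now let $p=2$. Take $Q=A_5$, $x=(1\,5\,3\,2\,4)$ and $y=(1\,2\,3\,4\,5)$. These generators are interchanged by $(1\,5)(2\,3)$, and $[x,y]=x^{y^2}=(1\,3\,2\,5\,4)$. Note also that $y^{-2}x=(2\,3\,5)$.

Let $V_1$ be the module of vectors of even weight in the permutation module with basis $e_1,\dots,e_5$. Let $V_2=\F_4^2$ be the natural module for $A_5\cong\SL_2(4)$. Both are simple of dimension $4$ over $\F_2$, and $y$ has no nonzero fixed points on either. Their endomorphism fields are $\F_2$ and $\F_4$, so the socle of $\F_2Q$ contains $V=V_1^4\oplus V_2^2$.

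The successive images of $u=e_1+e_5$ under $\mu$ are
$$e_1+e_2+e_4+e_5,\qquad e_2+e_5,\qquad e_1+e_2+e_3+e_4,\qquad e_2+e_4.$$
Thus $u(\mu^4+\mu+1)=0$. The polynomial $t^4+t+1$ is irreducible over $\F_2$, so it is the minimal polynomial of $\mu$ on $V_1$. Hence $\mu^{15}=1$ on $V_1$.

On $V_2$ the element $y$ has trace $\tau\in\F_4\setminus\F_2$, and elements of order $3$ have trace $1$. So $\mu$ has trace $\tau+1$. By Lemma \ref{facts}(i), $xy^{-1}$ is conjugate to $y^{-1}$, whence $\det\mu=\det(1-xy^{-1})=\tau$. The eigenvalues of $\mu$ are therefore $1$ and $\tau$, and $\mu^3=1$ on $V_2$. Thus $\mu^{15}=1$ on $V$, and we may take $n=15$.

Finally, $A_5$ is generated by an involution $s$ and an element $r$ of order $3$. A cocycle is determined by its values at $s$ and $r$, which lie in the kernels of $1+s$ and $1+r+r^2$. These kernels have dimensions $2,2$ on $V_1$ and $2,4$ on $V_2$. Hence $\delta\geq4(8-4)+2(8-6)=20$. As $20^2>4(20+59)$, Lemma \ref{count} applies with $m=60$.
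\end{proof}

\section{A condition for $G(a,b)$ to be infinite}
This section is devoted to Theorem \ref{infinite}, which is the following statement.
\bigskip

{\it If $a\geq4$ and $b\geq4$, then $G(a,b)$ is infinite and torsion-free.}
\bigskip

We recall some terminology from \cite{How,BP}. Let $\widehat G=\langle H,T\mid R\rangle$ be a relative presentation. Thus $H$ is a group, $T$ is a set of letters, and each relator is a cyclically reduced word $z_1^{\pm1}h_1\cdots z_l^{\pm1}h_l$ with $l\geq1$, $z_i\in T$ and $h_i\in H$. We view a relator as an $l$-gon whose oriented sides are labelled by the $z_i$ and whose corners are labelled by the $h_i$.

The \emph{star graph} has two vertices for each letter of $T$, namely its initial and terminal ends. It has one edge for each corner of each relator. This edge joins the two ends that meet at the corner and carries the label of the corner, which is inverted when the edge is traversed backwards.

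A \emph{spherical diagram} is a finite connected map on the $2$-sphere whose faces are copies of the relator polygons or their mirror images, glued so as to respect the labels and orientations of the sides. The corners around a vertex form a closed path in the star graph. The product of the labels along this path is required to be $1$, except possibly at one distinguished vertex $z_0$. The diagram is \emph{reduced} if none of these closed paths backtracks, even cyclically. We use the following theorem of Bogley and Pride, stated there in the dual language of pictures.

\begin{theorem}[{\cite[Section 1]{BP}}]\label{BP}
Suppose that no relator is a proper power, and that no relator is conjugate to its own inverse, to another relator, or to the inverse of another relator. If there is no reduced spherical diagram, then $H$ embeds in $\widehat G$, and every finite subgroup of $\widehat G$ is conjugate to a subgroup of $H$.
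\end{theorem}

From now on $a,b\geq4$. The identity in Lemma \ref{facts}(i) suggests replacing Engel words by conjugates of $y^{-1}$. If $u_0=x$ and $u_{i+1}=u_i^{-1}y^{-1}u_i$, then induction gives
\begin{equation}\label{engel}
[x,{}_i\,y]=y^{1-i}u_iy^i\qquad(i\geq1).
\end{equation}

Let $H$ be the free group on $x,y$, and let $T=\{g,u_1,\dots,u_{a-1},v_1,\dots,v_{b-1}\}$. Put $X=g^{-1}xg$ and $Y=gyg^{-1}$, and take the relators
\begin{align*}
A_0&=u_1^{-1}X^{-1}y^{-1}X,& B_0&=v_1^{-1}Y^{-1}x^{-1}Y,\\
A_i&=u_{i+1}^{-1}u_i^{-1}y^{-1}u_i,& B_j&=v_{j+1}^{-1}v_j^{-1}x^{-1}v_j,\\
A_*&=X^{-1}y^{1-a}u_{a-1}^{-1}y^{-1}u_{a-1}y^a,& B_*&=Y^{-1}x^{1-b}v_{b-1}^{-1}x^{-1}v_{b-1}x^b,
\end{align*}
where $1\leq i\leq a-2$ and $1\leq j\leq b-2$. By \eqref{engel}, eliminating the $u_i$ and $v_j$ leaves the relations $X=[X,{}_a\,y]$ and $Y=[Y,{}_b\,x]$. The second is conjugate by $g$ to $y=[y,{}_b\,X]$. Hence
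\begin{equation}\label{free}
\widehat G\cong G(a,b)*\langle g\rangle,
\end{equation}
where $G(a,b)$ is generated by $X$ and $y$.

The relators satisfy the first hypothesis of Theorem \ref{BP}. Indeed, each contains some generator of the free group $H*F(T)$ exactly once, so it is neither a proper power nor conjugate to its inverse. Different relators involve different sets of generators.

The star graph has two components, $\Gamma_y$ and $\Gamma_x$, whose labels are powers of $y$ and of $x$ respectively. The substitution $x\leftrightarrow y$, $g\leftrightarrow g^{-1}$, $u\leftrightarrow v$, $a\leftrightarrow b$ interchanges them, so we describe only $\Gamma_y$. Its vertices are the terminal end $t_0$ of $g$, and the initial and terminal ends $s_i,t_i$ of $u_i$ for $1\leq i\leq a-1$. The table lists its edges, records each label by the exponent of $y$, and assigns a weight to each edge. In the table $2\leq i\leq a-2$.

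\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{l|l|c|c}
edges & relators & labels & weights\\ \hline
four loops at $t_0$ & $A_0,\ B_0,\ B_0,\ B_*$ & $\pm1$ & $1$\\
$t_0t_1$,\ \ $t_0s_1$ & $A_0$ & $0,\ 0$ & $0,\ 0$\\
$t_1t_2$,\ \ $t_1s_2$,\ \ loop at $s_1$ & $A_1$ & $0,\ 0,\ \pm1$ & $0,\ \frac12,\ 1$\\
$t_it_{i+1}$,\ \ $t_is_{i+1}$,\ \ loop at $s_i$ & $A_i$ & $0,\ 0,\ \pm1$ & $0,\ \frac34,\ \frac14$\\
loop at $s_{a-1}$ & $A_*$ & $\pm1$ & $0$\\
two edges from $t_{a-1}$ to $t_0$ & $A_*$ & $a,\ a-1$ & $\frac12,\ \frac12$
\end{tabular}
\end{center}

The edges of $\Gamma_x$ receive the symmetric weights. The edges with label $0$ form a spanning tree of $\Gamma_y$. We call the two edges in the last row \emph{long}. A corner of weight $1$, that is, a loop at $t_0$ or $s_1$ or its counterpart in $\Gamma_x$, is a \emph{unit corner}.

Suppose that $\Delta$ is a reduced spherical diagram, with distinguished vertex $z_0$. Define the curvature of a vertex to be $2-W$, and that of a face with $l$ sides to be $2-l+W$, where $W$ is the total weight of the corners concerned. By Euler's formula the curvatures add up to $4$. Faces of types $A_1$ and $B_1$ have curvature $\frac12$, and all other faces have curvature $0$.

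The next two lemmas are stated for $\Gamma_y$ and hold for $\Gamma_x$ by symmetry. A vertex $z\neq z_0$ is called \emph{flat} if the edges of its path that lie outside the tree are one of the following:
\begin{itemize}
\item[(F1)] two unit corners with opposite labels;
\item[(F2)] one unit corner and one traversal of the loop at $s_2$;
\item[(F3)] one unit corner and the two long edges, traversed once each and in opposite directions.
\end{itemize}
The vertex $z_0$ is not regarded as flat.

\begin{lemma}\label{vertex}
Let $z\neq z_0$ be a vertex of total weight $W$ with $k$ unit corners. If $z$ is flat, then $W\geq2$. Otherwise $W\geq2+k/2$.
\end{lemma}

\begin{proof}
The path $\omega$ of $z$ is cyclically reduced and has total label $0$. In particular, it is not a power of a loop. So each visit to a vertex $s_i$ with $i\geq2$ consists of entering along $t_{i-1}s_i$, going $j\geq1$ times round the loop in one direction, and leaving along the same edge. Call this a \emph{detour}. Its label is $\pm j$. Its weight is $\frac54$ if $i=2$ and $j=1$, and at least $\frac32$ otherwise.

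Let $c$ be the number of traversals of long edges, and let $D$ be the total weight of the detours. Then $W=k+c/2+D$, which is at least $2$ in each of the cases (F1)--(F3). It remains to show that $z$ is flat whenever $(k+c)/2+D<2$. This inequality allows at most one detour.

Suppose that there is one. Its label is nonzero, so $k+c\geq1$. The inequality then forces $D=\frac54$ and $k+c=1$. The label of a long edge has absolute value at least $3$ and cannot cancel the label $\pm1$ of this detour. Hence $k=1$, and we are in case (F2).

Suppose that there is no detour, so that $k+c\leq3$. If $c=0$, then $k$ is even, and $k\neq0$ because $\omega$ cannot lie in the tree. This is case (F1). If $c=1$, then $k\geq a-1\geq3$, which is impossible. If $c=3$, then $k=0$ and the total label has absolute value at least $2(a-1)-a>0$, which is also impossible.

Let $c=2$. As $k\leq1$, the two traversals of long edges have opposite directions. If $k=0$, they have labels of the same absolute value and so use the same edge. They are then separated by closed reduced paths in the tree. Such paths are trivial, so $\omega$ backtracks. Hence $k=1$ and the two long edges are different, which is case (F3).
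\end{proof}

\begin{lemma}\label{outside}
Let the path of a flat vertex be $\sigma\rho^{-1}$, where $\sigma$ is either a loop at $t_0$, or the path that goes from $t_0$ to $s_1$, once round the loop there, and back. Then $\rho$ has the same label as $\sigma$, and one of the following holds:
\begin{itemize}
\item[(i)] $\rho$ is a single loop at $t_0$;
\item[(ii)] the first and last edges of $\rho$ belong to $\{t_0t_1,\,t_0s_1\}$;
\item[(iii)] $\rho$ consists of the two different long edges.
\end{itemize}
\end{lemma}

\begin{proof}
The path $\rho$ is reduced, and it begins and ends at $t_0$. In cases (F1) and (F2) it has exactly one edge outside the tree, and this is a loop. If the loop is at $t_0$ we get (i), and otherwise (ii). In case (F3), either $\rho$ traverses its first long edge from $t_0$ to $t_{a-1}$, which gives (iii), or it begins by running through the tree from $t_0$ to $t_{a-1}$ and ends by running back, which gives (ii).
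\end{proof}

Let $F$ be a face of type $A_1$. The \emph{cluster} of $F$ consists of $F$ and the faces of type $A_0$ adjacent to it along its sides labelled $u_1$. Clusters of faces of type $B_1$ are defined symmetrically. A face of type $A_0$ has only one side labelled $u_1$, and similarly for $B_0$. So different clusters have no face in common.

\begin{lemma}\label{cluster}
Every cluster has a unit corner at a vertex that is not flat.
\end{lemma}

\begin{proof}
By symmetry, consider the cluster of a face $F$ of type $A_1$. The letter $u_1$ occurs only in $A_0$ and $A_1$. The unit corner of $F$ lies between its two sides labelled $u_1$, at a vertex $z$, say.

Suppose that one of these sides is glued to a face of type $A_1$, possibly $F$ itself. If $z\neq z_0$, then the path of $z$ traverses the loop at $s_1$ twice in succession. Both traversals have the same direction, since $\Delta$ is reduced. So $z$ is not flat, as required.

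We may therefore assume that both sides are glued to faces of type $A_0$. The sides labelled $g^{\pm1}$ of these two faces form a path $e_1,\dots,e_8$. Let $z_i$ be the vertex between $e_i$ and $e_{i+1}$. The vertices $z_i$ need not be distinct. The corners of the cluster between $e_i$ and $e_{i+1}$ form a path $\sigma_i$ as in Lemma \ref{outside}, containing one unit corner. Substituting $X^{-1}y^{-1}X$ for $u_1$ in $u_1^{-1}y^{-1}u_1$, we see that for a suitable direction of reading the labels of $\sigma_1,\dots,\sigma_7$ are
\begin{equation}\label{word}
x^{-1},\quad y,\quad x,\quad y^{-1},\quad x^{-1},\quad y^{-1},\quad x.
\end{equation}
Assume that all the $z_i$ are flat. Let $\rho_i$ be the complementary path at $z_i$, and let $E_i$ be the face on the other side of $e_i$.

Only $A_0$, $A_*$, $B_0$ and $B_*$ involve $g$. In each of them the sides labelled $g^{\pm1}$ are consecutive, and we call them its \emph{run}. In either direction, the corners inside the run read
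$$x^{-1},y^{\pm1},x\ \text{ for }A_0,\qquad x^{\pm1}\ \text{ for }A_*,\qquad y^{-1},x^{\pm1},y\ \text{ for }B_0,\qquad y^{\pm1}\ \text{ for }B_*.$$
Apply Lemma \ref{outside} at $z_i$. In case (i), the edges $e_i,e_{i+1}$ are consecutive sides in the run of one face, and the corner between them has the label given in \eqref{word}. In cases (ii) and (iii), the run of $E_i$ ends at $z_i$, the run of $E_{i+1}$ begins there, and the two faces have the same type. Consequently all the faces $E_i$ have the same type. Runs of types $A_0,A_*$ can end only at $z_i$ with $i$ even, and runs of types $B_0,B_*$ only with $i$ odd. We exclude the four types in turn.

Suppose that the type is $A_0$. The corner $x^{-1}$ at $z_1$ is the first corner inside a run. So $\rho_2$ is the loop at $t_0$ that belongs to $A_0$. But $\sigma_2$ is the same loop with the same label, and so the path $\sigma_2\rho_2^{-1}$ backtracks. This is impossible.

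Suppose that the type is $A_*$. Then case (iii) holds at $z_2$. In the relator $A_*$, one long edge is the corner that precedes the run and the other is the corner that follows it. Since $\rho_2$ uses both long edges, $E_2$ and $E_3$ are read in the same direction. So their corners at $z_1$ and $z_3$ have equal labels, contrary to \eqref{word}. If the type is $B_*$, the same argument at $z_3$ shows that the labels at $z_2$ and $z_4$ are equal, again contrary to \eqref{word}.

Finally, suppose that the type is $B_0$. The corners at $z_4$ and $z_6$ either lie inside the same run, or are the last inner corner of one run and the first of the next. In both cases their labels are mutually inverse. In \eqref{word} they are equal. This contradiction proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{infinite}]
Let $\Delta$ be a reduced spherical diagram. For each face of type $A_1$ or $B_1$, use Lemma \ref{cluster} to choose a unit corner of its cluster at a vertex that is not flat. Transfer curvature $\frac12$ from the face to that vertex. Since clusters are disjoint, no corner is chosen twice.

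After the transfer every face has curvature $0$. Flat vertices receive nothing, so by Lemma \ref{vertex} their curvature is at most $0$. Any other vertex, of total weight $W$ and with $k$ unit corners, has curvature at most $2-W+k/2$. This is at most $0$ if the vertex is not $z_0$, by Lemma \ref{vertex}. It is at most $2$ for $z_0$, because $W\geq k$. So the total curvature is at most $2$, whereas it equals $4$.

Thus no reduced spherical diagram exists. By Theorem \ref{BP}, the free group $H$ embeds in $\widehat G$, and $\widehat G$ is torsion-free. In view of \eqref{free}, the group $G(a,b)$ is torsion-free and its generator $y$ has infinite order.
\end{proof}

\end{document}
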